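\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\hLp}{\mathring{\mathcal{L}}}
\newcommand{\hI}{\mathring{I}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\esc}{esc}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the trichotomy]{A short proof of the trichotomy for hitting times and escape rates for Misiurewicz--Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
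Demers and Todd proved that for a Misiurewicz--Thurston unimodal map, the local escape rate and the hitting time statistics at each point take one of three forms. We give a short proof of both results. They follow from a single asymptotic formula for the survival probability, valid when the hole shrinks and time grows at unrelated speeds. The proof uses a singular reference measure, one Lasota--Yorke inequality and an averaging argument. It needs no inducing, spectral theory or mixing.
\end{abstract}

\maketitle

\section{Introduction and main result}
\label{sec:intro}

Let $f$ be a chaotic interval map with an absolutely continuous invariant probability measure (acip) $\mu$, and let $H$ be a small interval around a point $z$. The probability that an orbit avoids $H$ for $n$ steps is expected to behave like $e^{-\theta n\mu(H)}$. Sending $n$ to infinity before shrinking $H$ identifies $\theta$ as a local escape rate, while taking $n$ proportional to $1/\mu(H)$ identifies it as the extremal index in a hitting time law. For uniformly expanding maps, $\theta=1$ if $z$ is not periodic and $\theta=1-1/|Df^p(z)|$ if $z$ has prime period $p$. See \cite{BY, KL2, FP, FFT, K, HY} for results of this kind.

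A different value appears at the fixed endpoint of the full quadratic map, where the invariant density is unbounded \cite{FFT}, \cite[Remark~3.11]{DT1}. Demers and Todd \cite{DT2} showed that this is one case of a trichotomy for Misiurewicz--Thurston maps. Bansard-Tresse and Freitas \cite{BF} studied the related point processes for quadratic maps of this type. Both papers work through induced maps. The aim here is to prove the theorems of \cite{DT2} directly, treating all points $z$ at once.

The maps are those of \cite{DT2}. Thus $f:[0,1]\to[0,1]$ is S-unimodal as in \cite{NS}:
\begin{itemize}
\item $f$ is $C^2$, and $Df$ vanishes only at one interior point $c$;
\item there are $A>0$ and $\ell>1$ with $f(x)=f(c)-A|x-c|^\ell$ for $x$ near $c$;
\item $|Df|^{-1/2}$ is convex on either side of $c$.
\end{itemize}
In addition $f$ is \emph{Misiurewicz--Thurston}: some iterate of $c$ is a repelling periodic point. The postcritical set $P=\{f^n(c):n\ge1\}$ is then finite and does not contain $c$. We restrict $f$ to the invariant interval $I=[f^2(c),f(c)]$, which contains $c$ in its interior and carries the unique acip $\mu$.

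Given an interval $H\subset I$, the \emph{hole}, define the surviving sets and the \emph{escape rate} by
\[
\hI^n=\{x\in I: f^j(x)\notin H \text{ for } 0\le j<n\},
\qquad
\mathfrak{e}(H)=-\lim_{n\to\infty}\frac1n\log\mu(\hI^n).
\]
With $H_\ve(z)=(z-\ve,z+\ve)\cap I$, the \emph{local escape rate} is
\[
\esc(z)=\lim_{\ve\to0}\frac{\mathfrak{e}(H_\ve(z))}{\mu(H_\ve(z))}.
\]
This makes sense only for $z\in\supp\mu$, since otherwise the denominator vanishes for small $\ve$. If $f|_I$ is topologically transitive then $\supp\mu=I$ (see Section~\ref{sec:holes}), but we do not assume transitivity. For $z$ of prime period $p$, put $\lambda_z=|Df^p(z)|$.

\begin{theorem}[Demers--Todd]
\label{thm:esc}
For every $z\in\supp\mu$, the escape rate $\mathfrak{e}(H_\ve(z))$ exists for all small $\ve$, and
\[
\esc(z)=\theta(z):=
\begin{cases}
1 & \text{if $z$ is not periodic},\\
1-\lambda_z^{-1} & \text{if $z$ is periodic and $z\notin P$},\\
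1-\lambda_z^{-1/\ell} & \text{if $z$ is periodic and $z\in P$}.
\end{cases}
\]
\end{theorem}

\subsection{Hitting time statistics}

Let $r_H(x)=\inf\{k\ge1:f^k(x)\in H\}$. To connect hitting times with escape rates, Bruin, Demers and Todd \cite{BDT} introduced the limits
\[
L_{\alpha,t}(z)=\lim_{\ve\to0}\frac{-1}{t\mu(H_\ve(z))^{1-\alpha}}\log\mu\left(r_{H_\ve(z)}\ge\frac{t}{\mu(H_\ve(z))^\alpha}\right),
\qquad \alpha,t>0.
\]
The usual hitting time law is the case $\alpha=1$.

\begin{theorem}[Demers--Todd]
\label{thm:HTS}
For every $z\in\supp\mu$ and all $\alpha,t>0$, the limit $L_{\alpha,t}(z)$ exists and equals $\theta(z)$.
\end{theorem}

We deduce both theorems from the following statement, in which no relation between $\ve$ and $n$ is imposed.

\begin{theorem}
\label{thm:joint}
Let $z\in\supp\mu$ and $H=H_\ve(z)$. Then, as a joint limit,
\[
\lim_{(\ve,n)\to(0,\infty)}\frac{-\log\mu(\hI^n)}{n\,\mu(H)}=\theta(z).
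\]
\end{theorem}

For $z\in P$, the proof in \cite{DT2} builds a first return map adapted to $z$, applies spectral perturbation theory to a special family of holes, and approximates general holes by these. A second spectral analysis, on a tower, gives the hitting times. Points outside $P$ are handled using \cite{DT1} and \cite{BDT}. The proof below uses none of this. Its only dynamical input is the set of classical facts in Proposition~\ref{prop:classical}, which concern neither holes nor the shape of the invariant density.

\subsection{Structure of the paper}

In Section~\ref{sec:weight} we replace Lebesgue measure by a measure $\nu$ whose density is singular on $P$, and with respect to which $f$ is uniformly expanding. This device is well known. It is the real form of the orbifold metric of Thurston and Douady--Hubbard \cite[\S19]{Mi}, and extends the Ulam--von Neumann change of variables; see also \cite{O, J}.

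Section~\ref{sec:functional} proves a Lasota--Yorke inequality with constants independent of the hole, by the method of \cite{LY, R} (see \cite{LM} for maps with holes). We then consider the densities conditioned on survival, as in \cite{PY}. The main point is that their \emph{time average} determines the survival probability and is almost invariant, so that the Krylov--Bogolyubov argument identifies its limit. Such averages were used for a fixed hole with subexponential escape in \cite{DF}. Here the average takes the place of the leading eigenfunction in the argument of Keller and Liverani \cite{KL2}, from which we borrow the comparison with a fixed iterate of the invariant density. This substitution removes the need for a spectral gap and for its stability under perturbation \cite{KL1}.

Section~\ref{sec:holes} computes the proportion of the hole that does not return to it quickly, which is where the three cases separate. Section~\ref{sec:proofs} proves the theorems.

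Notation: $\bigvee_J\psi$ is the variation of $\psi$ on $J$, and $a\sim b$ means $a/b\to1$. A \emph{lap} of $f^n$ is a maximal open subinterval of $I$ on which $Df^n\ne0$.

\section{Expansion with respect to a singular measure}
\label{sec:weight}

For $x\in J=(a,b)$, write $\sigma_J(x)=\frac1{x-a}+\frac1{b-x}$.

\begin{proposition}
\label{prop:classical}
\begin{enumerate}
\item Every periodic point in $I$ is repelling, and $\bigcup_{n\ge0}f^{-n}(c)$ is dense in $I$. In particular, the maximal length of a lap of $f^n$ tends to $0$.
\item If $Z$ is a lap of $f^n$ and $x\in Z$, then $|Df^n(x)|\,\sigma_{f^n(Z)}(f^n(x))\ge\sigma_Z(x)$.
\item There is exactly one acip $\mu$. In particular, $\mu$ is ergodic.
\end{enumerate}
\end{proposition}

In (1), periodic points are repelling by Singer's theorem \cite[Section~II.6]{MS}, or by \cite[Theorem~A]{NS}. The density of the preimages of $c$ then follows from the absence of wandering intervals \cite[Lemma~II.3.1 and Theorem~IV.A]{MS}. Item (2) is the usual expansion of cross-ratios \cite[Section~IV.1]{MS}.\footnote{By the chain rule it suffices to treat $f$ on an interval $(a,b)\not\ni c$. Bound $w=|Df|^{-1/2}$ below by its tangent line at $x$ and integrate $w^{-2}$. This gives $|f(b)-f(x)|^{-1}\ge \frac{w(x)^2}{b-x}+w(x)w'(x)$ and $|f(x)-f(a)|^{-1}\ge \frac{w(x)^2}{x-a}-w(x)w'(x)$, each being trivial when its right side is not positive. Now add the two.} For (3), see \cite{M} and \cite[Chapter~V]{MS}.

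Set $\rho(x)=\dist(x,P)$ and $\kappa=1-1/\ell\in(0,1)$. Let $\nu$ be the probability measure on $I$ with Lebesgue density proportional to $\rho^{-\kappa}$. The reciprocal of the Jacobian of $f$ with respect to $\nu$ is
\[
g(x)=\frac1{|Df(x)|}\left(\frac{\rho(f(x))}{\rho(x)}\right)^{\kappa},\qquad x\in I\setminus(P\cup\{c\}).
\]

\begin{lemma}
\label{lem:g}
The function $g$ extends to a continuous function of bounded variation on $I$, with $g=|Df|^{-1/\ell}$ on $P$. Moreover, $g(x)>0$ if $x\in P\cup\{c\}$ or if $f(x)\notin P$.
\end{lemma}

\begin{proof}
Since $I$ is compact, we may argue locally. Near $c$ we have $\rho(f(x))=A|x-c|^\ell$ and $|Df(x)|=A\ell|x-c|^{\ell-1}$. As $\ell\kappa=\ell-1$, the function $g$ is a constant multiple of $\rho^{-\kappa}$ there, so it is positive and Lipschitz. If $y\in P$ then $f(y)\in P$, so for $x$ near $y$,
\[
\frac{\rho(f(x))}{\rho(x)}=\left|\frac{f(x)-f(y)}{x-y}\right|=\left|\int_0^1Df(y+t(x-y))\,dt\right|.
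\]
The right side is Lipschitz and equals $|Df(y)|\neq0$ at $y$. Hence $g$ is Lipschitz near $y$, with $g(y)=|Df(y)|^{\kappa-1}$. Near any other point, $g$ is the product of the positive Lipschitz function $|Df|^{-1}\rho^{-\kappa}$ and the continuous, piecewise monotone function $(\rho\circ f)^\kappa$.
\end{proof}

Write $g_n=\prod_{j=0}^{n-1}g\circ f^j$, with $g_0=1$.

\begin{lemma}
\label{lem:expand}
There are $C_0\ge1$ and $\gamma\in(0,1)$ such that $\sup_I g_n\le C_0\gamma^n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
We first show that $\inf_ng_n(x)=0$ for each $x\in I$. If the orbit of $x$ meets $P$, it lands on a point $y\in P$ of some prime period $p$, and the claim follows from $g_p(y)=\lambda_y^{-1/\ell}<1$.

Otherwise $\rho(f^n(x))$ does not tend to $0$, because an orbit can converge to a repelling cycle only by landing on it. Let $Z_n$ be the lap of $f^n$ containing $x$. The endpoints of $f^n(Z_n)$ lie in $P$, so Proposition~\ref{prop:classical}(2) gives $|Df^n(x)|\ge\rho(f^n(x))/|Z_n|$. Therefore
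\[
g_n(x)=\frac{\rho(f^n(x))^\kappa}{\rho(x)^\kappa\,|Df^n(x)|}\le\frac{|Z_n|}{\rho(x)^\kappa\,\rho(f^n(x))^{1/\ell}} .
\]
Since $|Z_n|\to0$, this tends to $0$ along a subsequence.

The open sets $\{g_n<1/2\}$, $n\ge1$, thus cover $I$, and so do those with $n\le N$, for some $N$. Any finite orbit can then be cut into blocks of length at most $N$, along each of which the product of $g$ is less than $1/2$, followed by a remainder of length less than $N$. The lemma follows.
\end{proof}

In both periodic cases $\theta(z)=1-g_p(z)$, so the trichotomy is the familiar dichotomy for the potential $\log g$. This potential is in general unbounded, since $g$ may vanish. We therefore use the variation of $g$ and make no distortion estimates.

\section{Functional framework for small holes}
\label{sec:functional}

Let $|\cdot|_1$ be the norm of $L^1(\nu)$. A \emph{density} is a function $\psi\ge0$ with $|\psi|_1=1$, and $h=d\mu/d\nu$ is the invariant density. Extend functions on $I$ by zero to $\R$. Let $\|\psi\|$ be the infimum of $\bigvee_\R\psi$ over the representatives of $\psi\in L^1(\nu)$, and let $BV=\{\psi:\|\psi\|<\infty\}$. Then $|\psi|_1\le|\psi|_\infty\le\|\psi\|$, and closed balls of $BV$ are compact in $L^1(\nu)$ by Helly's theorem.

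For an interval $H\subset I$, possibly empty, define the transfer operators
\[
\Lp\psi(x)=\sum_{y\in I,\ f(y)=x}g(y)\psi(y),\qquad \hLp\psi=\Lp(1_{I\setminus H}\psi).
\]
Changing variables gives $\int_B\Lp\psi\,d\nu=\int_{f^{-1}B}\psi\,d\nu$ for measurable $B$. So $\Lp$ has norm $1$ on $L^1(\nu)$, and $h$ is the only density it fixes. Also $\hLp^n\psi=\Lp^n(1_{\hI^n}\psi)$, and
\begin{equation}
\label{eq:mass}
\int\hLp^n\psi\,d\nu=\int_{\hI^n}\psi\,d\nu,\qquad \int\hLp\psi\,d\nu=\int\psi\,d\nu-\int_H\psi\,d\nu .
\end{equation}

\subsection{A uniform Lasota--Yorke inequality}

\begin{lemma}
\label{lem:LY}
There are constants $a_n,b_n>0$, independent of $H$, such that $a_n\to0$ and
\[
\|\hLp^n\psi\|\le a_n\|\psi\|+b_n|\psi|_1\qquad\text{for all $\psi\in BV$ and $n\ge1$.}
\]
\end{lemma}

\begin{proof}
Let $Z$ be a lap of $f^n$, so that $f^j$ is monotone on $Z$ for $j\le n$. The identity
\[
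g_n(x)-g_n(y)=\sum_{j=0}^{n-1}g_j(x)\,\big(g(f^j(x))-g(f^j(y))\big)\,g_{n-1-j}(f^{j+1}(y))
\]
and Lemma~\ref{lem:expand} give $\bigvee_Zg_n\le nC_0^2\gamma^{n-1}\bigvee_Ig$. The set $Z\cap\hI^n$ is obtained from $Z$ by removing at most $n$ intervals, so it has at most $n+1$ components. Hence $G_Z=g_n1_{Z\cap\hI^n}$ satisfies
\[
\sup G_Z\le\bigvee_\R G_Z\le V_n:=nC_0^2\gamma^{n-1}\bigvee_Ig+2(n+1)C_0\gamma^n .
\]
It follows that
\[
\bigvee_\R(\psi G_Z)\le V_n\Big(\bigvee_Z\psi+\sup_Z|\psi|\Big)\le V_n\Big(2\bigvee_Z\psi+\frac1{\nu(Z)}\int_Z|\psi|\,d\nu\Big).
\]
Now $\hLp^n\psi$ is almost everywhere the sum, over the finitely many laps, of the functions $(\psi G_Z)\circ(f^n|_Z)^{-1}$ extended by zero. Each of these has the same variation as $\psi G_Z$. So we may take $a_n=2V_n$ and $b_n=V_n/\min_Z\nu(Z)$.
\end{proof}

In particular, each power of $\hLp$ is bounded on $BV$, uniformly in $H$.

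\subsection{Averaging the conditioned densities}
\label{ssec:average}

Fix a density $\psi\in BV$. Define the density at time $j$ conditioned on survival, the mass it gives to the hole, and the time average:
\[
u_j=\frac{\hLp^j\psi}{|\hLp^j\psi|_1},\qquad e_j=\int_Hu_j\,d\nu,\qquad v_n=\frac1n\sum_{j=0}^{n-1}u_j .
\]
All three depend on $H$. By \eqref{eq:mass},
\begin{equation}
\label{eq:step}
\hLp u_j=(1-e_j)u_{j+1},\qquad \int_{\hI^n}\psi\,d\nu=\prod_{j=0}^{n-1}(1-e_j).
\end{equation}

\begin{lemma}
\label{lem:bounded}
There are $K,\delta>0$, depending only on $f$ and $\psi$, such that if $\nu(H)\le\delta$ then every $u_j$ is well defined and $\|u_j\|\le K$. In particular, $0\le e_j\le K\nu(H)$.
\end{lemma}

\begin{proof}
Fix $N$ with $a_N\le1/4$, and let $M$ bound the norms on $BV$ of $\hLp^i$, $0\le i\le N$, for all $H$. Put
\[
R=\max\{\|\psi\|,4b_N\},\qquad K=2MR,\qquad \delta=(2NMR)^{-1}.
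\]
Suppose that $u_j$ is defined and $\|u_j\|\le R$, as is the case for $j=0$. For $0\le i\le N$ we have $\|\hLp^iu_j\|\le MR$. By \eqref{eq:mass}, each of the next $N$ steps therefore loses mass at most $MR\delta=1/(2N)$, so $|\hLp^iu_j|_1\ge1/2$. Thus $u_{j+i}=\hLp^iu_j/|\hLp^iu_j|_1$ is defined and has norm at most $K$. Furthermore $\|u_{j+N}\|\le2(R/4+b_N)\le R$ by Lemma~\ref{lem:LY}, so the argument can be repeated from $j+N$.
\end{proof}

\begin{proposition}
\label{prop:average}
We have $h\in BV$, and for each fixed $k\ge1$,
\[
\limsup_{(\nu(H),\,n)\to(0,\infty)}\|v_n-\hLp^kh\|\le2Ka_k ,
\]
where empty holes are allowed.
\end{proposition}

\begin{proof}
Take any sequence of pairs $(H,n)$ with $\nu(H)\le\delta$, $\nu(H)\to0$ and $n\to\infty$. By \eqref{eq:step} and Lemma~\ref{lem:bounded},
\begin{equation}
\label{eq:almost}
\|\hLp v_n-v_n\|=\frac1n\Big\|u_n-u_0-\sum_{j=0}^{n-1}e_ju_{j+1}\Big\|\le\frac{2K}n+K^2\nu(H)\longrightarrow0 .
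\end{equation}
Also $|\Lp v_n-\hLp v_n|_1=\int_Hv_n\,d\nu\le K\nu(H)\to0$. Hence every limit point of $v_n$ in $L^1(\nu)$ is a density fixed by $\Lp$, and so equals $h$. Since $\|v_n\|\le K$, compactness shows that $|v_n-h|_1\to0$ and $\|h\|\le K$. Now write
\[
v_n-\hLp^kh=\sum_{i=0}^{k-1}\hLp^i(v_n-\hLp v_n)+\hLp^k(v_n-h).
\]
The sum tends to $0$ in $BV$ by \eqref{eq:almost}. By Lemma~\ref{lem:LY}, the last term has norm at most $2Ka_k+b_k|v_n-h|_1$, which tends to $2Ka_k$.
\end{proof}

\section{The measure of a hole and its early returns}
\label{sec:holes}

Fix $z\in\supp\mu$ and write $H_\ve=H_\ve(z)$. Put $s=1/\ell$ if $z\in P$, and $s=1$ otherwise.

\begin{lemma}
\label{lem:size}
As $\ve\to0$, both $\ve^{-s}\nu(H_\ve)$ and $\ve^{-s}\mu(H_\ve)$ converge to finite positive limits.
\end{lemma}

\begin{proof}
On each side of $z$ that meets $I$, the one-sided $\ve$-neighbourhood has $\nu$-measure asymptotic to a positive multiple of $\ve^s$. Since $h\in BV$, it has one-sided limits at each point $x$. Let $h^*(x)$ be the larger of them. It suffices to prove that $h^*(z)>0$.

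From $\Lp h=h$ we get $h\circ f\ge gh$ almost everywhere. As $g$ is continuous and $f$ is continuous and piecewise monotone, taking one-sided limits and iterating gives
\begin{equation}
\label{eq:spread}
h^*(f^n(x))\ge g_n(x)\,h^*(x)\qquad\text{for all $x\in I$ and $n\ge0$.}
\end{equation}
A density in $BV$ is bounded away from $0$ on some interval. By Proposition~\ref{prop:classical}(1) we can therefore choose a nondegenerate closed interval $U$ on which $h^*>0$ and whose endpoints are iterated preimages of $c$. For large $n$ the endpoints of $f^n(U)$ lie in the finite set $P$. So $W=\bigcup_{n\ge0}f^n(U)$ is a finite union of closed intervals, and it contains $c$. Since $f(W)\subset W$ and $\mu(W)>0$, ergodicity gives $\mu(W)=1$. Thus $z\in W$.

We show that $h^*>0$ on all of $W$. If $y\in W\setminus P$, write $y=f^n(x)$ with $x\in U$. None of $f(x),\dots,f^n(x)$ lies in $P$, so $g_n(x)>0$ by Lemma~\ref{lem:g}, and $h^*(y)>0$ by \eqref{eq:spread}. In particular $h^*(c)>0$. Since $g>0$ along the orbit of $c$, \eqref{eq:spread} with $x=c$ shows that $h^*>0$ on $P$ as well.
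\end{proof}

The proof also shows that $\supp\mu=W$. This set is closed and forward invariant and has interior points, so it is all of $I$ when $f|_I$ is transitive.

The next lemma is the standard local computation of an extremal index; compare \cite{KL2, FFT}.

\begin{lemma}
\label{lem:returns}
Let $H=H_\ve$. Fix $k\ge1$, with $k\ge p$ if $z$ has prime period $p$. Then
\[
\lim_{\ve\to0}\frac1{\mu(H)}\int_H\hLp^kh\,d\nu=\theta(z).
\]
\end{lemma}

\begin{proof}
Note that $\hI^{k+1}=f^{-1}(\hI^k)\setminus H$. By \eqref{eq:mass} and the invariance of $\mu$,
\[
\int_H\hLp^kh\,d\nu=\mu(\hI^k)-\mu(\hI^{k+1})=\mu\big(H\cap f^{-1}(\hI^k)\big)=\mu(H)-\mu(H\cap\{r_H\le k\}).
\]
By continuity, for small $\ve$ a point of $H$ can return to $H$ at a time $j\le k$ only if $f^j(z)=z$. This settles the non-periodic case.

If $z$ has prime period $p$, then $\lambda_z>1$. So for small $\ve$ and $x\in H$, the distances $|f^{ip}(x)-z|$, $0\le ip\le k$, are nondecreasing in $i$. Hence $H\cap\{r_H\le k\}=H\cap f^{-p}(H)$. This is the intersection of $I$ with an interval whose endpoints are $z\pm(\lambda_z^{-1}+o(1))\ve$. By Lemma~\ref{lem:size} its measure is asymptotic to $\lambda_z^{-s}\mu(H)$, and $\theta(z)=1-\lambda_z^{-s}$.
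\end{proof}

\section{Proofs of the theorems}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:joint}}
\label{ssec:joint}

Apply Section~\ref{ssec:average} with $\psi=h$ and $H=H_\ve(z)$. Since $0\le e_j\le K\nu(H)$, \eqref{eq:step} gives, uniformly in $n$,
\[
-\frac1n\log\mu(\hI^n)=-\frac1n\sum_{j=0}^{n-1}\log(1-e_j)=\big(1+O(\nu(H))\big)\int_Hv_n\,d\nu .
\]
By Lemma~\ref{lem:size} there is $C_z$ such that $\nu(H)\le C_z\mu(H)$ for small $\ve$. Thus
\[
\frac1{\mu(H)}\left|\int_Hv_n\,d\nu-\int_H\hLp^kh\,d\nu\right|\le C_z\|v_n-\hLp^kh\| .
\]
For each large fixed $k$, Proposition~\ref{prop:average} and Lemma~\ref{lem:returns} now yield
\[
\limsup_{(\ve,n)\to(0,\infty)}\left|\frac1{\mu(H)}\int_Hv_n\,d\nu-\theta(z)\right|\le2C_zKa_k .
\]
Letting $k\to\infty$ proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:esc}}

In view of Theorem~\ref{thm:joint}, we need only show that the limit defining $\mathfrak{e}(H)$ exists when $\nu(H)$ is small. Apply Section~\ref{ssec:average} with $\psi=1$. By \eqref{eq:mass}, \eqref{eq:step} and Lemma~\ref{lem:bounded},
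\[
\nu(\hI^{n+m})=\nu(\hI^n)\int_{\hI^m}u_n\,d\nu\le K\nu(\hI^n)\nu(\hI^m),
\qquad
\nu(\hI^{n+1})\ge(1-K\nu(H))\,\nu(\hI^n).
\]
So $\log(K\nu(\hI^n))$ is subadditive, and $\frac1n\log\nu(\hI^n)$ converges to a finite limit.

It remains to compare $\mu(\hI^n)$ with $\nu(\hI^n)$. For the empty hole, Proposition~\ref{prop:average} says that $\frac1q\sum_{j<q}\Lp^j1\to h$ in $BV$ as $q\to\infty$. Fix $q$ so that this average is at most $h+\frac14$ almost everywhere. Suppose that $\nu(H)$ is so small that $(1-K\nu(H))^q\ge\frac12$. Since $\hI^{n+q}\subset f^{-j}(\hI^n)$ for $j<q$,
\[
\tfrac12\nu(\hI^n)\le\nu(\hI^{n+q})\le\frac1q\sum_{j=0}^{q-1}\int_{\hI^n}\Lp^j1\,d\nu\le\mu(\hI^n)+\tfrac14\nu(\hI^n).
\]
Hence $\frac14\nu(\hI^n)\le\mu(\hI^n)\le\|h\|\,\nu(\hI^n)$ for all $n$, and $\mathfrak{e}(H)$ exists. \qed

\subsection{Proof of Theorem~\ref{thm:HTS}}

Let $H=H_\ve(z)$ and $n=\lceil t\mu(H)^{-\alpha}\rceil-1$. Then $\{r_H\ge t\mu(H)^{-\alpha}\}=f^{-1}(\hI^n)$, which has measure $\mu(\hI^n)$. As $\ve\to0$ we have $n\to\infty$ and $n\mu(H)\sim t\mu(H)^{1-\alpha}$. Theorem~\ref{thm:joint} gives $L_{\alpha,t}(z)=\theta(z)$. \qed

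\begin{remark}
Holes $(z-\ve_L,z+\ve_R)$ with $\ve_L/\ve_R$ bounded away from $0$ and $\infty$ are also considered in \cite{DT2}. Section~\ref{ssec:joint} uses only the bound $\nu(H)=O(\mu(H))$, which persists for such holes, and Lemma~\ref{lem:returns}. That lemma persists if $z$ is not periodic. It also persists if $Df^p(z)>0$, by treating the two sides of $z$ separately. So the three theorems hold for these holes in both cases.

If $Df^p(z)<0$, the limit can depend on the shape of the hole. For example, take $f(x)=4x(1-x)$ and its fixed point $z=3/4$, where $Df(z)=-2$ and the invariant density is continuous and positive. For $H=(z-\ve,z+4\ve)$ and fixed $k\ge2$, the set $H\cap\{r_H\le k\}$ agrees with $(z-\ve,z+\ve)$ up to length $o(\ve)$. The same proof then gives the limit $3/5$, whereas $\theta(z)=1/2$.
\end{remark}

\end{document}
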